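\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\begin{document}
\title{Minimal volume entropy of products of symmetric spaces and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

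\begin{abstract}
We extend the minimal entropy theorem of Besson, Courtois and Gallot to $S$-arithmetic quotients. Let a uniform lattice act on a product of rank one symmetric spaces, at most one of them a plane, with trees and Bruhat--Tits buildings. We show that an explicit product metric minimizes the volume entropy among all invariant piecewise Riemannian metrics of the same covolume. The lattice may be irreducible.\\
Moreover, if the symmetric part has no plane factor or is itself a plane, every minimizer is isometric to the product metric.
\end{abstract}
\maketitle

\section{Introduction}
The entropy rigidity conjecture of Katok, Gromov and Besson--Courtois--Gallot predicts that, on a closed locally symmetric manifold of noncompact type, a locally symmetric metric minimizes the volume entropy among all metrics of the same volume, see \cite{CF03b}. This was shown for surfaces in \cite{Kat82}, in rank one in \cite{BCG95}, \cite{Rua22}, and for products of rank one spaces of dimension at least $3$ in \cite{CF03a}. Products of hyperbolic planes are the subject of \cite{Mer16}.

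The same problem arises for lattices in semisimple groups over arbitrary local fields, where Bruhat--Tits buildings appear next to the symmetric spaces. For a single tree it was solved in \cite{KN07}, \cite{Lim08}. The entropy of the standard metric of a building was studied in \cite{Leu06}, \cite{LL10}. We are interested in the mixed case, which is the case of $S$-arithmetic groups over number fields. To our knowledge the minimal entropy was not known for any such space, not even for the product of a surface of genus $2$ with a trivalent graph.

We consider the following data, see Section \ref{sectprel} for details:
\begin{enumerate}[(1)]
\item A nontrivial product $H$ of rank one symmetric spaces of noncompact type, at most one of which is the hyperbolic plane $\Hy^2$.
\item A nontrivial product $\Delta$ of Bruhat--Tits buildings and of locally finite trees with all valences at least $3$. The trees need not be regular.
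\item A uniform lattice $\Gamma$ acting on the space $X=H\times\Delta$ of dimension $n$.
\end{enumerate}
The \textit{model metric} $g_0$ on $X$ is the product metric in which each irreducible factor of dimension $d$ has entropy $\sqrt d$. On a tree this includes a choice of edge lengths, which is that of \cite{Lim08}. For a $\Gamma$-invariant metric $g$ denote by $h(g)$ the volume entropy and by $\vol(g)$ the volume of $\Gamma\backslash X$.

\begin{Thm*}[Theorem \ref{thmineq}]
Every $\Gamma$-invariant piecewise Riemannian metric $g$ on $X$ satisfies
$$h(g)^n\vol(g)\geq h(g_0)^n\vol(g_0)=n^{n/2}\vol(g_0).$$
\end{Thm*}

There is no assumption on the curvature of $g$, and neither $g$ nor $\Gamma$ is assumed to split. In the second part we treat the case of equality.

\begin{Thm*}[Theorem \ref{thmrigid}]
Assume that $H$ has no factor $\Hy^2$, or that $H=\Hy^2$. If equality holds for $g$, then $(X,g)$ is isometric to $(X,cg_0)$ for some $c>0$.
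\end{Thm*}

By \cite[Chapter I]{Mar91}, an $S$-arithmetic subgroup of an anisotropic semisimple group over a number field is a uniform lattice in the product of the local groups. So both theorems apply, for instance, to the norm one units of a $\Z[1/p]$-order in an indefinite quaternion division algebra over $\Q$ which splits at $p$. This group acts on the product of $\Hy^2$ with a tree. They also apply to the anisotropic $S$-arithmetic orthogonal and unitary groups which act on the product of a real or complex hyperbolic space with buildings of any rank. We do not treat irreducible real factors of higher rank, several plane factors, or maps of arbitrary degree.

The proof restricts $g$ to $H\times\R^r$, where $\R^r$ is a random apartment of $\Delta$. The intrinsic entropy of such a leaf does not detect the branching of $\Delta$, so a foliated theorem like that of \cite{BC02} is of no use. Instead we form a Poincar\'e series along the leaf, with the distance of $X$ and with an exponentially growing weight. Its expectation is bounded by the Poincar\'e series of $X$, so it converges on almost every leaf. Its logarithm gives coordinates in the flat directions, which we combine as Burago and Ivanov do for tori \cite{BI95}. After normalization the same series gives measures on the boundary of $H$, to which we apply the calibrations of \cite{BCG95}, \cite{CF03a}. The two derivatives are controlled by the mean and by the variance of one random covector, and this is why no constant is lost.

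In Section \ref{sectprel} we define the model metric and quote the results we use. Section \ref{secttech} contains the constructions on random apartments. The inequality is proved in Section \ref{sectineq} and the rigidity statement in Section \ref{sectrigid}.

\section{Preliminaries about symmetric spaces and buildings}\label{sectprel}
\subsection{Piecewise Riemannian metrics and their entropy}
For buildings we refer to \cite{AB08}. Let $H=\prod_i H_i$ be a finite product of rank one symmetric spaces of noncompact type, of dimensions $m_i$, with $m_i=2$ for at most one $i$. Let $\Delta=\prod_j\Delta_j$ be a finite product whose factors, of dimensions $r_j$, are of one of two kinds:
\begin{enumerate}[(1)]
\item A locally finite simplicial tree with all valences at least $3$. Its chambers are the edges and its apartments are the lines.
\item A thick, locally finite, irreducible Euclidean building with $r_j\geq2$ whose group of type-preserving automorphisms is strongly transitive. This includes the Bruhat--Tits buildings over local fields.
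\end{enumerate}
Chambers and apartments of $\Delta$ are products of those of the factors. We put $m=\sum m_i$, $r=\sum r_j$, $n=m+r$ and $X=H\times\Delta$. Let $\Gamma$ be a discrete subgroup of $\prod\Isom(H_i)\times\prod\Aut(\Delta_j)$ which acts cocompactly on $X$.

A \textit{block} is a set $H\times c$ where $c$ is a closed chamber. It is a manifold with corners. A \textit{piecewise Riemannian metric} $g$ consists of a smooth metric on each block, such that the metrics induced on common faces agree. It defines a length metric $d_g$ and a measure $dv_g$. Any two $\Gamma$-invariant metrics are bilipschitz equivalent. Fix a compactly supported Lipschitz function $\chi\geq0$ on $X$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$. We define
$$\vol(g):=\int_X\chi\,dv_g,\qquad h(g):=\lim_{R\to\infty}\frac{\log v_g(B_g(\xi,R))}{R}.$$
For $s>h(g)$ the integral $\int_Xe^{-sd_g(\xi,\zeta)}dv_g(\zeta)$ is bounded independently of $\xi$. The squared entropy of a product metric is the sum of the squared entropies of the factors.\\

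\textbf{Convention:} A metric on $X$ is always piecewise Riemannian and $\Gamma$-invariant. Passing to a subgroup of finite index multiplies all volumes by the index. So we assume that $\Gamma$ preserves the orientation of each $H_i$ and the types in each $\Delta_j$.

\subsection{The model metric}\label{sectmodel}
On $H_i$ let $g_0$ be the symmetric metric of entropy $\sqrt{m_i}$. Let $\partial H:=\prod\partial H_i$ and let $d\theta$ be the product of the visual probability measures at a base point. With the Busemann functions $B_{\theta_i}$ which vanish at the base point we put
$$b_\theta(x):=\sum_i\sqrt{m_i}\,B_{\theta_i}(x_i),\qquad P_x(\theta):=e^{-b_\theta(x)}.$$
Then $P_x\,d\theta$ is the visual probability measure at $x$, and $\int(db_\theta)^2P_x\,d\theta=g_0$ on $T_xH$.

In a tree denote by $q_v+1$ the valence of the vertex $v$. The edge from $v$ to $v'$ gets length $\frac12\log(q_vq_{v'})$. For a geodesic segment of length $d$, the product of the $q_v$ over its interior vertices is $e^{d}$ up to a bounded factor. Hence the entropy is $1$. We put $\Lambda_j:=\{t\mapsto t,\ t\mapsto-t\}$.

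In a building $\Delta_j$ fix an apartment. All panels in a wall $M$ of this apartment lie in the same number $q_M+1$ of chambers. For two chambers $c,c'$ of the apartment let $N(c,c')$ be the sum of the $\log q_M$ over the walls which separate them. The number of chambers of $\Delta_j$ which have the same Weyl distance from $c$ as $c'$ is $e^{N(c,c')}$. The numbers $q_M$ are invariant under the affine Weyl group. So there is a nonzero linear form $\mu$ for each parallel class of walls such that
\begin{equation}\label{eqrho}
N(c,c')=\rho(t'-t)+O(1)\quad\text{for }t\in c,\ t'\in c',\qquad \rho:=\sum_\mu|\mu|.
\end{equation}
Let $\Lambda_j$ be the set of linear forms which agree with $\rho$ on some Weyl chamber. It is an orbit of the finite Weyl group, and $\rho=\max_{\lambda\in\Lambda_j}\lambda$. We define $g_0$ as the average of $\lambda^2$ over $\Lambda_j$. By irreducibility this is a multiple of the usual metric. Taking traces gives $|\lambda|^2=r_j$, so by \eqref{eqrho} the entropy is $\sqrt{r_j}$, compare \cite{Leu06}.

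The product metric $g_0$ on $X$ has entropy $\sqrt n$. We identify the model apartment isometrically with $\R^r$ and let $\Lambda$ be the set of sums $\sum_j\lambda_j$ with $\lambda_j\in\Lambda_j$. Since each $\Lambda_j$ has average zero,
\begin{equation}\label{eqisotropic}
\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\lambda(t)^2=|t|^2\qquad\text{for all }t\in\R^r.
\end{equation}
We also write $g_0$ for the product metric on $L:=H\times\R^r$.

\subsection{Barycenters and two rigidity results}\label{sectbar}
Write $H=H'\times H''$, where $H'$ has no plane factor and $H''$ is a point or $\Hy^2$. By a \textit{density} we mean an almost everywhere positive function $p\in L^1(\partial H)$ of integral $1$. Let $b'_\theta$ be the part of $b_\theta$ which belongs to $H'$. The function $\int b'_\theta\,p\,d\theta$ on $H'$ is proper and has positive definite Hessian. Its unique critical point is the \textit{barycenter} $F(p)$. It is equivariant under isometries, and by the implicit function theorem it depends smoothly on $p\in L^1$. At $F(p)$ consider the forms
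$$S:=\int(db'_\theta)^2\,p\,d\theta,\qquad K:=\int\Hess b'_\theta\ p\,d\theta,$$
with diagonal blocks $S_i,K_i$. The form $K$ is block diagonal and $\tr S_i=\tr K_i=m_i$. The following is \cite[Proposition B.5]{BCG95} in our normalization. For the Cayley plane the proof is given in \cite{Rua22}.

\begin{Thm}\label{thmbcg}
If $m_i\geq3$, there is $c_i>0$ such that for every density
$$\frac{(\det S_i)^{1/2}}{\det K_i}\leq1-c_i\,|S_i-\Id|^2.$$
\end{Thm}

The next two results are only needed in the case of equality.

\begin{Thm}[\cite{KMS19}]\label{thmliouville}
A locally Lipschitz map between oriented Riemannian $n$-manifolds whose differential is almost everywhere an orientation-preserving isometry is a smooth local isometry.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.1.2]{KL97}}]\label{thmkl}
Quasi-isometric simply connected symmetric spaces of nonpositive curvature have Euclidean factors of the same dimension.
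\end{Thm}

\section{Random flats, a Stokes formula and families of densities}\label{secttech}
This section provides three tools.
\begin{enumerate}[(1)]
\item An invariant measure on the parametrized apartments of $\Delta$, under which the image of $z\in\R^r$ is spread out at the rate $e^{\lambda(z)}$.
\item A mean value for differential forms on the leaves $H\times\R^r$, which vanishes on exact forms.
\item A closed $m$-form attached to a family of densities, which is bounded by the derivative of the family.
\end{enumerate}

\subsection{Random flats}
Let $\cA$ be the space of maps $a:\R^r\to\Delta$ which are products of $g_0$-isometric parametrizations of apartments of the factors. We call them \textit{flats}. The group $\Gamma$ acts on $\cA$ by composition and $\R^r$ acts by $a\mapsto a(\cdot+\tau)$. Denote by $du$ the $g_0$-volume on $\Delta$.

\begin{Lem}\label{lemflats}
There are a Radon measure $\nu$ on $\cA$ and a constant $C$ such that:
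\begin{enumerate}
\item $\nu$ is invariant under $\Gamma$ and under $\R^r$.
\item The image of $\nu$ under $a\mapsto a(0)$ is $du$.
\item For $\lambda\in\Lambda$ and every Borel function $f\geq0$ on $\Delta\times\Delta$,
$$\int_\cA\int_{\R^r}f(a(0),a(z))\,e^{\lambda(z)}\,dz\,d\nu(a)\leq C\int_{\Delta\times\Delta}f(u,u')\,du\,du'.$$
\item The flats which contain two given chambers have positive measure.
\end{enumerate}
\end{Lem}
\begin{proof}
All four properties pass to product measures, so we consider one factor.

In a tree, choose $a(0)$ according to length and one of the two directions with probability $\frac12$. Then prolong both ends independently, choosing at each vertex $v$ one of the $q_v$ continuations with equal probability. Let $J$ be a subinterval of a finite oriented edge path without backtracking. The lines which traverse this path and have $a(0)\in J$ have measure $\frac12|J|\prod q_v^{-1}$, where $v$ runs over the interior vertices of the path. This does not depend on the position of $J$, so $\nu$ is invariant under translations. Invariance under $\Gamma$, (2) and (4) are clear. Given $a(0)=u$, the line passes through $u'$ with probability at most $Ce^{-d(u,u')}$, and it does so at time $\pm d(u,u')$. This gives (3).

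In a building, let $G$ be the group of type-preserving automorphisms. It is generated by the stabilizers of the panels of a chamber. These are compact, so a Haar measure $\mathfrak m$ on $G$ is bi-invariant. Let $a_0$ be the model apartment. Let $D$ be a fundamental domain, made of chambers, for the translation lattice of the affine Weyl group. We define $\nu$ as the image of $\mathfrak m\otimes d\tau$ under
$$G\times D\to\cA,\qquad(\phi,\tau)\mapsto\phi\circ a_0(\cdot+\tau).$$
By strong transitivity each translation in the lattice is induced by an element of $G$. So the image of $\mathfrak m$ for fixed $\tau$ is periodic in $\tau$, and (1) follows. Since $G$ is transitive on chambers and the stabilizer $G_c$ fixes $c$ pointwise, (2) holds after normalizing $\mathfrak m$.

The group $G$ is transitive on the pairs of chambers with a given Weyl distance, and the stabilizers are open. This gives (4). For chambers $c\subset D$ and $c'$ of the model apartment, consider the image of $\mathfrak m\otimes d\tau\,d\tau'|_{c\times c'}$ under $(\phi,\tau,\tau')\mapsto(\phi a_0(\tau),\phi a_0(\tau'))$. It is the restriction of $du\,du'$ to the pairs of chambers with the same Weyl distance as $(c,c')$, multiplied by
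$$\mathfrak m(G_c\cap G_{c'})=\mathfrak m(G_c)\,e^{-N(c,c')}.$$
By \eqref{eqrho} we have $\lambda(\tau'-\tau)\leq N(c,c')+O(1)$. For fixed $c$ each Weyl distance occurs for exactly one $c'$. Summing over $c'$ and over the finitely many $c\subset D$ gives (3).
\end{proof}

\subsection{A Stokes formula}
Each flat defines a \textit{leaf}
$$\iota_a:L\to X,\qquad\iota_a(x,t):=(x,a(t)).$$
We put $g_a:=\iota_a^*g$ and $\chi_a:=\chi\circ\iota_a$, and we fix an orientation of $L$. The group $\Gamma$ acts on $L$ through its action on $H$.

\begin{Def}
An \textit{invariant form} is a measurable assignment of a measurable differential form $\eta_a$ on $L$ to almost every flat $a$, such that $\gamma^*\eta_{\gamma a}=\eta_a$ for $\gamma\in\Gamma$ and $\eta_{a(\cdot+\tau)}(x,t)=\eta_a(x,t+\tau)$ for $\tau\in\R^r$.
\end{Def}

Let $\Theta$ be a nonnegative invariant $n$-form. Since $\nu$ is invariant under translations, there is a number $\langle\Theta\rangle\in[0,\infty]$ such that
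\begin{equation}\label{eqmean}
\int_\cA\int_L\varphi(t)\,\chi_a\,\Theta_a\ d\nu(a)=\langle\Theta\rangle\int_{\R^r}\varphi\,dt
\end{equation}
for all $\varphi\geq0$ in $C^\infty_c(\R^r)$. We call an invariant form $\eta$ \textit{integrable} if $\langle|\eta|\,dv_{g_0}\rangle<\infty$. For integrable $n$-forms the mean and formula \eqref{eqmean} extend by linearity, for $\varphi$ of any sign. By Lemma \ref{lemflats}(2) every metric $g$ satisfies
\begin{equation}\label{eqvol}
\langle dv_{g_a}\rangle=\vol(g).
\end{equation}
In particular bounded forms are integrable.

\begin{Lem}\label{lemstokes}
Let $\eta$ be an integrable invariant $(n-1)$-form whose distributional derivative $d\eta$ along the leaves is an integrable form. Then $\langle d\eta\rangle=0$.
\end{Lem}
\begin{proof}
Choose $\varphi$ of integral $1$. The function $\varphi\chi_a$ is Lipschitz with compact support, so
$$\langle d\eta\rangle=-\int_\cA\int_L\chi_a\,d\varphi\wedge\eta_a\,d\nu-\int_\cA\int_L\varphi\,d\chi_a\wedge\eta_a\,d\nu.$$
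The first term vanishes by \eqref{eqmean}, because the partial derivatives of $\varphi$ have integral zero. In the second term insert $1=\sum_\gamma\chi\circ\gamma$. Only finitely many $\gamma$ contribute. By invariance of $\nu$ and $\eta$,
$$\int_\cA\int_L\varphi\,(\chi\circ\gamma)_a\,d\chi_a\wedge\eta_a\,d\nu=\int_\cA\int_L\varphi\,\chi_a\,d(\chi\circ\gamma^{-1})_a\wedge\eta_a\,d\nu.$$
The sum of the right-hand sides is zero since $\sum_\gamma\chi\circ\gamma^{-1}$ is constant.
\end{proof}

\subsection{Families of densities}\label{sectfam}
A \textit{family} on a manifold assigns a density $p_\xi$ to each point $\xi$, such that $\xi\mapsto\sqrt{p_\xi}\in L^2(\partial H)$ is locally Lipschitz. Then $\xi\mapsto p_\xi\in L^1$ is locally Lipschitz and almost everywhere differentiable. Its \textit{Fisher form} is
$$I(v):=4\,\|d\sqrt p\,(v)\|_{L^2}^2=\int\frac{dp(v)^2}{p}\,d\theta.$$
By the Cauchy--Schwarz inequality, $I$ is convex in $p$ and does not increase when we pass to a marginal. The family $x\mapsto P_x$ on $H$ has Fisher form $g_0$.

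If $H''=\Hy^2$, we use the Euler class of the circle as in \cite{BCG95}. Identify $\partial H''$ with $\R/\Z$ and let $p''$ be the marginal of $p$. Define
$$\kappa(v,v'):=2\pi\int_0^1\Big(\int_0^\theta dp''(v)\Big)\,dp''(v')\,d\theta.$$
This is the pullback of a constant, continuous, alternating form on the $L^1$-functions of integral zero. It does not depend on the origin of the circle and is invariant under orientation-preserving diffeomorphisms. In the coordinate $y=M_\xi(\theta):=\int_0^\theta p''_\xi$ we expand
\begin{equation}\label{eqfourier}
\frac{dp''(v)}{p''}=\sqrt2\sum_{j\geq1}\big(\beta_j(v)\cos2\pi jy+\beta_j'(v)\sin2\pi jy\big).
\end{equation}
Then $\kappa$ and the Fisher form $I''$ of $p''$ are given by
\begin{equation}\label{eqkappa}
\kappa=\sum_{j\geq1}\frac1j\,\beta_j\wedge\beta_j',\qquad I''=\sum_{j\geq1}\big(\beta_j^2+\beta_j'^2\big).
\end{equation}
For the family $P$ only the terms with $j=1$ occur. This is clear at the base point and follows elsewhere by homogeneity. So for this family $\kappa$ is the area form of $g_0$, if $H''$ is suitably oriented. We define
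$$\omega_p:=F^*dv_{H'}\wedge\kappa,$$
where a factor is omitted if $H'$ or $H''$ is a point. Then $\omega_P=dv_H$.

\begin{Lem}\label{lemcalib}
The $m$-form $\omega_p$ is closed in the sense of distributions, and almost everywhere
$$|\omega_p(v_1,\dots,v_m)|\leq J\cdot\det\big(I(v_i,v_j)\big)^{1/2},\qquad J:=\frac{(\det S)^{1/2}}{\det K}\leq\prod_{m_i\geq3}\big(1-c_i|S_i-\Id|^2\big).$$
\end{Lem}
\begin{proof}
The form $\omega_p$ is the pullback of a smooth closed form under the locally Lipschitz map $(F,p'')$. Locally we can mollify this map, and the derivatives converge boundedly almost everywhere. So $\omega_p$ is closed.

The bound for $J$ follows from Theorem \ref{thmbcg} and Fischer's inequality $\det S\leq\prod\det S_i$, as in \cite{CF03a}. Differentiating the equation $\int db'_\theta\,p\,d\theta=0$ at the barycenter gives
\begin{equation}\label{eqdF}
|K(dF(v),w)|=\Big|\int db'_\theta(w)\,dp(v)\,d\theta\Big|\leq S(w)^{1/2}I(v)^{1/2}.
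\end{equation}
So $|F^*dv_{H'}|\leq J$ on $I$-orthonormal frames. By \eqref{eqkappa} and $I''\leq I$ we have $|\kappa|\leq1$ on $I$-orthonormal pairs.

If $I$ is degenerate on the span of the $v_i$, then $dp$ vanishes on a nonzero vector of the span and $\omega_p(v_1,\dots,v_m)=0$. Otherwise we may assume that the $v_i$ are $I$-orthonormal. If $H''=\Hy^2$, we may also assume that the last two lie in the kernel of $dF$. Then $\omega_p(v_1,\dots,v_m)$ is the product of the two terms just estimated.
\end{proof}

\section{The entropy inequality}\label{sectineq}
Fix a metric $g$ and a number $s>h(g)$. For $\lambda\in\Lambda$, a flat $a$ and points $\xi=(x,t)$, $\zeta=(y,z)$ of $L$ we put
$$k^\lambda_a(\xi,\zeta):=\exp\big(\lambda(z)-s\,d_g(\iota_a\xi,\iota_a\zeta)\big),\qquad Z^\lambda_a(\xi):=\int_Lk^\lambda_a(\xi,\zeta)\,dv_{g_0}(\zeta).$$
We stress that the distance is measured in $X$ and not in the leaf.

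\begin{Lem}\label{lemZ}
For almost every flat $a$, the function $\log Z_a^\lambda$ is finite and $s$-Lipschitz with respect to $g_a$. The function
$$U_a^\lambda(x,t):=\log Z_a^\lambda(x,t)-\lambda(t)$$
is invariant and integrable.
\end{Lem}
\begin{proof}
Invariance under $\Gamma$ is clear. Invariance under translations follows from the identity $Z^\lambda_{a(\cdot+\tau)}(x,t)=e^{-\lambda(\tau)}Z^\lambda_a(x,t+\tau)$. By Lemma \ref{lemflats}(3),
\begin{align*}
\langle e^{U^\lambda}dv_{g_0}\rangle&=\int_\cA\int_H\chi(x,a(0))\int_{\R^r}\int_He^{\lambda(z)}e^{-sd_g((x,a(0)),(y,a(z)))}\,dy\,dz\,dx\,d\nu(a)\\
&\leq C\int_X\chi(\xi)\int_Xe^{-sd_g(\xi,\zeta)}\,dv_{g_0}(\zeta)\,dv_{g_0}(\xi)<\infty.
\end{align*}
So on almost every leaf $Z^\lambda_a$ is finite at some point. By the triangle inequality it is then finite everywhere and its logarithm is $s$-Lipschitz. Integrating only over the unit ball around $\xi$ gives a uniform lower bound for $U^\lambda$. As $U^\lambda\leq e^{U^\lambda}$, the function $U^\lambda$ is integrable.
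\end{proof}

We drop the index $a$. Let $\sigma^\lambda_\xi$ be the probability measure on $L$ with density $k^\lambda(\xi,\cdot)/Z^\lambda(\xi)$, and let $\lambda^\sharp\in\R^r$ be the vector dual to $\lambda$. On almost every leaf we define
$$p^\lambda_\xi:=\int_LP_y\,d\sigma^\lambda_\xi(y,z),\qquad p:=\frac1{|\Lambda|}\sum_\lambda p^\lambda,\qquad u:=\frac1{|\Lambda|}\sum_\lambda\big(\log Z^\lambda\big)\,\lambda^\sharp.$$
The functions $\log p_\xi(\theta)$ are $2s$-Lipschitz in $\xi$. So $p$ is a family with uniformly bounded Fisher form $I$. It is equivariant under $\Gamma$ and invariant under translations, so $\omega_p$ is a bounded invariant form. By \eqref{eqisotropic} and Lemma \ref{lemZ},
\begin{equation}\label{equ}
u(x,t)=t+V(x,t),
\end{equation}
where $V=\frac1{|\Lambda|}\sum U^\lambda\lambda^\sharp$ is invariant, integrable and uniformly Lipschitz. Hence
$$\Theta:=\omega_p\wedge du_1\wedge\dots\wedge du_r$$
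is a bounded invariant $n$-form. We bound it pointwise and then compute its mean.

\begin{Lem}\label{lemtrace}
Almost everywhere, the quadratic form $Q:=I+|du|^2$ satisfies $\tr_gQ\leq s^2$, and
$$|\Theta|\leq J\,({\det}_gQ)^{1/2}\,dv_g\leq\Big(\frac{s^2}n\Big)^{n/2}dv_g.$$
\end{Lem}
\begin{proof}
By the theorems of Rademacher and Fubini, for almost every $\xi$ the covector $w_\zeta:=d_\xi\log k^\lambda(\xi,\zeta)$ exists for almost every $\zeta$, and $|w_\zeta|_g\leq s$. By dominated convergence we may differentiate under the integral at such a point. We obtain
$$\alpha^\lambda:=d\log Z^\lambda=\int w_\zeta\,d\sigma^\lambda_\xi,\qquad dp^\lambda=\int(w_\zeta-\alpha^\lambda)\,P_y\,d\sigma^\lambda_\xi.$$
By the Cauchy--Schwarz inequality,
$$\frac{dp^\lambda(v)^2}{p^\lambda}\leq\int\big(w_\zeta(v)-\alpha^\lambda(v)\big)^2P_y\,d\sigma^\lambda_\xi.$$
Integration over $\partial H$ shows that the Fisher form $I^\lambda$ of $p^\lambda$ is at most the variance of $w_\zeta$. Therefore
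$$I^\lambda+(\alpha^\lambda)^2\leq\int w_\zeta^2\,d\sigma^\lambda_\xi,$$
and the right-hand side has trace at most $s^2$.

By convexity, $I$ is at most the average of the $I^\lambda$. By \eqref{eqisotropic},
$$|du(v)|^2=\frac1{|\Lambda|}\sum_\lambda\alpha^\lambda(v)\,\lambda(du(v))\leq\Big(\frac1{|\Lambda|}\sum_\lambda\alpha^\lambda(v)^2\Big)^{1/2}|du(v)|.$$
So $|du|^2$ is at most the average of the $(\alpha^\lambda)^2$. This proves $\tr_gQ\leq s^2$.

If $Q$ is degenerate, then $dp$ and $du$ have a common kernel and $\Theta=0$. Otherwise choose a $Q$-orthonormal basis $v_1,\dots,v_n$ whose first $m$ vectors lie in the kernel of $du$. These $m$ vectors are $I$-orthonormal, and $|du(v_i)|\leq1$ for all $i$. By Lemma \ref{lemcalib},
\begin{equation}\label{eqframe}
|\Theta(v_1,\dots,v_n)|\leq|\omega_p(v_1,\dots,v_m)|\leq J.
\end{equation}
This is the first inequality. The second follows from $J\leq1$ and the inequality between the arithmetic and the geometric mean.
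\end{proof}

\begin{Lem}\label{lemdegree}
The form $\Theta$ has mean $\langle\Theta\rangle=\vol(g_0)$.
\end{Lem}
\begin{proof}
By \eqref{equ}, replacing $du_i$ by $dt_i$ for $i=1,\dots,r$ in turn changes the form at each step by the derivative of
$$\pm V_i\ \omega_p\wedge dt_1\wedge\dots\wedge dt_{i-1}\wedge du_{i+1}\wedge\dots\wedge du_r.$$
This is an integrable invariant form with bounded derivative. By Lemma \ref{lemstokes}, $\langle\Theta\rangle=\langle\omega_p\wedge dt\rangle$, where $dt=dt_1\wedge\dots\wedge dt_r$.

On $L\times\R$ consider the family $\hat p$ which equals
$$\cos^2(\tau)\,P_x+\sin^2(\tau)\,p_{(x,t)}$$
for $0\leq\tau\leq\frac\pi2$ and is constant in $\tau$ on the two complementary rays. Its square root is the pointwise Euclidean norm of $(\cos(\tau)\sqrt P,\sin(\tau)\sqrt p)$, so its Fisher form is uniformly bounded. By Lemma \ref{lemcalib}, $\omega_{\hat p}$ is closed and uniformly bounded. Integration over $\tau\in[0,\frac\pi2]$ gives a bounded invariant $(m-1)$-form $\eta$ with $d\eta=\omega_p-dv_H$. Lemma \ref{lemstokes} for $\eta\wedge dt$ and formula \eqref{eqvol} give
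$$\langle\omega_p\wedge dt\rangle=\langle dv_H\wedge dt\rangle=\vol(g_0).\qedhere$$
\end{proof}

Observe that the proof needs no bound on the distance between $x$ and the barycenter of $p_{(x,t)}$.

\begin{Thm}\label{thmineq}
Every $\Gamma$-invariant piecewise Riemannian metric $g$ on $X$ satisfies
$$h(g)^n\vol(g)\geq h(g_0)^n\vol(g_0)=n^{n/2}\vol(g_0).$$
\end{Thm}
\begin{proof}
Lemmas \ref{lemtrace} and \ref{lemdegree} and formula \eqref{eqvol} give $\vol(g_0)\leq(s^2/n)^{n/2}\vol(g)$. Let $s$ tend to $h(g)$.
\end{proof}

In the simplest case the minimum takes the following form.

\begin{Cor}
Let $M$ be a closed $m$-manifold of curvature $-1$, $m\geq2$, and let $Y$ be a finite connected graph with valences $q_v+1\geq3$. The minimum of $h(g)^{m+1}\vol(g)$ over all piecewise Riemannian metrics on $M\times Y$ is
$$\frac{(m+1)^{(m+1)/2}\,(m-1)^m}{2\,m^{m/2}}\ \vol(M)\sum_v(q_v+1)\log q_v.$$
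\end{Cor}

\section{Metrics of minimal entropy}\label{sectrigid}
In this section $H$ has no factor $\Hy^2$ or equals $\Hy^2$, and $g$ gives equality in Theorem \ref{thmineq}. We scale $g$ so that $h(g)=\sqrt n$ and $\vol(g)=\vol(g_0)$. We first develop almost every leaf into the model, following the scheme of \cite{BCG95}. Afterwards we use the branching of $\Delta$ to recover the global geometry.

\begin{Prop}\label{propdevelop}
For almost every flat $a$ there is a continuous map $\Psi:(L,g_a)\to(L,g_0)$ whose restriction to each block is a smooth orientation-preserving local isometry.
\end{Prop}
\begin{proof}
Perform the construction of Section \ref{sectineq} for a sequence $s_k\downarrow\sqrt n$. The functions $f_k:=\Theta_k/dv_g$ are at most $(s_k^2/n)^{n/2}$, and $\langle f_k\,dv_g\rangle=\langle dv_g\rangle$. So $\langle|f_k-1|\,dv_g\rangle\to0$. After passing to a subsequence, $f_k\to1$ almost everywhere on almost every leaf. Fix such a leaf and a point $\xi_0$ in it. By Lemma \ref{lemtrace}, $Q_k\to g_a$ and $J_k\to1$ almost everywhere.

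We construct maps $F_k:L\to H$ which take the same value at $\xi_0$, such that $\Psi_k:=(F_k,u_k-u_k(\xi_0))$ has the following property along a subsequence:
\begin{itemize}
\item[$(*)$] On each compact set the $\Psi_k$ are eventually uniformly Lipschitz. Almost everywhere, $\limsup\|d\Psi_k\|\leq1$ and $\det d\Psi_k\to1$.
\end{itemize}

Assume first that $H$ has no plane factor. Let $F_k$ be the barycenter of $p_k$, composed with an orientation-preserving isometry which normalizes $F_k(\xi_0)$. Then $\det d\Psi_k=f_k$. Put $\epsilon_k:=\max_i|S_i-\Id|$. By Lemma \ref{lemcalib}, $\epsilon_k\to0$ almost everywhere. Since $\tr K_i=m_i$ and $\det K_i\geq(\det S_i)^{1/2}$, the form $K$ is close to $\Id$ wherever $\epsilon_k$ is small. Since $\tr S=m$ and $\det S=(J_k\det K)^2$, we also have $S\to\Id$ almost everywhere. So \eqref{eqdF} gives $|d\Psi_k|^2\leq(1+o(1))Q_k$ almost everywhere.

Fix a small $\epsilon>0$. On the open set $\{\epsilon_k<\epsilon\}$, formula \eqref{eqdF} bounds $dF_k$ uniformly. As $db_\theta$, $\Hess b_\theta$ and $\|dp_k\|_{L^1}$ are bounded, the covariant derivative of $S$ along $F_k$ is uniformly bounded on this set. Hence the functions $\min(\epsilon_k,\epsilon)$ are uniformly Lipschitz on $L$. They tend to zero almost everywhere and therefore locally uniformly. This proves $(*)$.

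Assume now that $H=\Hy^2$. In the notation of \eqref{eqfourier} put $T:=(\beta_1,\beta_1',du_k)$ and $\delta^2:=\sum_{j\geq2}(\beta_j^2+\beta_j'^2)$, so that $Q_k=|T|^2+\delta^2$. Consider a point where $f_k\to1$ and a frame as in \eqref{eqframe}. Then $|\kappa(v_1,v_2)|\to1$, while \eqref{eqkappa} gives
$$|\kappa(v_1,v_2)|\leq1-\tfrac14\big(\delta^2(v_1)+\delta^2(v_2)\big).$$
So $\kappa-\beta_1\wedge\beta_1'$ tends to zero on $(v_1,v_2)$, and $\det T\to1$. Together with $|T|^2\leq Q_k\to g_a$ this gives $|T|^2\to g_a$ and $\delta\to0$.

On the closure of the triangle $\Omega:=\{0<y_1<y_2<1\}$ consider the vector fields
$$E:=\frac{\sqrt2}{2\pi}(\sin2\pi y_1,\sin2\pi y_2),\qquad E':=\frac{\sqrt2}{2\pi}(1-\cos2\pi y_1,1-\cos2\pi y_2).$$
For any family and any $0<\theta_1<\theta_2<1$, integration of \eqref{eqfourier} shows that the map $\xi\mapsto(M_\xi(\theta_1),M_\xi(\theta_2))\in\Omega$ has differential
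\begin{equation}\label{eqtriangle}
\beta_1E+\beta_1'E'+O(\delta).
\end{equation}
For the family $P$ this map records the visual angles of three boundary points, so it is a diffeomorphism $\Hy^2\to\Omega$, and there is no error term. Hence $\Omega$ with the oriented orthonormal frame $E,E'$ is isometric to $(\Hy^2,g_0)$. We identify the two.

Let $F_k:L\to\Omega$ be the map defined by the family $p_k$, where $\theta_1,\theta_2$ are chosen such that $F_k(\xi_0)=(\frac13,\frac23)$. The $F_k$ are uniformly Lipschitz as maps to $\R^2$, so a subsequence converges locally uniformly to a map $F_\infty:L\to\overline\Omega$. Passing to weak limits in \eqref{eqtriangle} shows that on $F_\infty^{-1}(\Omega)$ the limit is locally $1$-Lipschitz for the hyperbolic metric. This metric is complete, so $F_\infty(L)\subset\Omega$. On each compact set the $F_k$ therefore eventually take values in a compact subset of $\Omega$, and $(*)$ follows from \eqref{eqtriangle}.

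In both cases a subsequence of $\Psi_k$ converges locally uniformly to a map $\Psi$. The norm is weakly lower semicontinuous and the Jacobian is weakly continuous, so $\|d\Psi\|\leq1$ and $\det d\Psi=1$ almost everywhere. By Theorem \ref{thmliouville}, $\Psi$ is a smooth local isometry on the interior of each block. There it satisfies $\nabla d\Psi=0$. The coefficients of this equation are smooth up to the boundary of the block, so the same holds for $\Psi$.
\end{proof}

We call a flat \textit{good} if it admits such a map. By Lemma \ref{lemflats}(4), any two chambers lie in a good flat.

\begin{Lem}\label{lemsplit}
$(X,g)$ is isometric to $(H,g_0)\times\Delta'$, where $\Delta'$ is a complex of convex Euclidean polytopes with the same combinatorics as $\Delta$. The isometry maps blocks smoothly to blocks, and $\Gamma$ preserves the splitting.
\end{Lem}
\begin{proof}
Let $c_1,c_2,c_3$ be three chambers with a common panel $c_0$. Let $\mathit{II}_i$ be the second fundamental form of $H\times c_0$ in $H\times c_i$ for the inner normal. In a good flat which contains $c_i$ and $c_j$, the map $\Psi$ preserves the orientation, so it sends the two inner normals to opposite vectors. Hence $\mathit{II}_i+\mathit{II}_j=0$ for $i\neq j$, and all $\mathit{II}_i$ vanish. So the faces of codimension one of each block are totally geodesic, and so are their intersections.

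Fix a block $B=H\times c$ and a local isometry $\Psi=(\Psi^H,\Psi^E):B\to H\times\R^r$. Let $\cH$ be the kernel of $d\Psi^E$. This parallel distribution is the orthogonal complement of the nullity of the curvature tensor.

For a vertex $v$ of $c$, the face $H\times\{v\}$ is complete and totally geodesic. So $\Psi$ maps it isometrically onto a complete totally geodesic submanifold of $H\times\R^r$. This is a symmetric space which is bilipschitz to $H$. By Theorem \ref{thmkl} it has no Euclidean factor. The components of $\Psi^E$ have parallel gradient on it and are therefore constant. Comparing dimensions, $H\times\{v\}$ is a leaf of $\cH$. The unit normal of a face of codimension one is parallel along the face, and it is orthogonal to $\cH$ over a vertex. Consequently $\cH$ is tangent to all faces of $B$.

It follows that paths in $H$ lift through $\Psi^H$ to paths of the same length which are tangent to $\cH$, since $B$ is complete. As $H$ is simply connected, $B$ is isometric to $H\times c'$, where $c'$ is a fiber of $\Psi^H$. The fiber is a simply connected flat manifold with corners, whose faces are totally geodesic and correspond to those of $c$. It is compact because $B$ lies within bounded distance of $H\times\{v\}$. It is locally convex, so $\Psi^E$ embeds it as a convex polytope.

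On a face, $\cH$ is determined by the curvature of the induced metric. So the splittings of the blocks agree on common faces and are preserved by $\Gamma$. The polytopes $c'$ form a complex $\Delta'$, and $X$ is a bundle over $\Delta'$ with fiber $H$ and locally constant isometric transition maps. This bundle is trivial since $\Delta'$ is simply connected.
\end{proof}

\begin{Lem}\label{lemangles}
$\Delta'$ is a metric product $\prod_j\Delta_j'$. If $r_j\geq2$, then $\Delta_j'$ is a rescaling of $(\Delta_j,g_0)$. If $r_j=1$, then $\Delta'_j$ is the tree $\Delta_j$ with $\Gamma$-invariant edge lengths.
\end{Lem}
\begin{proof}
For $r=1$ there is nothing to prove. Otherwise consider a face of codimension two. Its link is a thick generalized $N$-gon, and the dihedral angles of $g_0$ at this face equal $\pi/N$. Label each edge of the link by the corresponding dihedral angle of $\Delta'$, which lies in $(0,\pi)$. A cycle of length $2N$ is determined by two opposite edges, so it lies in a good flat. As $\Psi$ is continuous and preserves the orientation, the labels of the cycle add up to a multiple of $2\pi$.

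A path of $N$ edges without backtracking joins opposite vertices of the link. By thickness it is one of at least three such paths between them, and any two of these form a cycle of length $2N$. So the labels of the path add up to a multiple of $\pi$. Again by thickness, two adjacent edges extend a common path of $N-1$ edges. Their labels are thus congruent modulo $\pi$ and hence equal. We conclude that all labels equal one multiple of $\pi/N$. In particular they are at least $\pi/N$, and they equal $\pi/2$ if $N=2$.

Facets of a chamber $c'$ which belong to different factors of $\Delta$ meet with $N=2$, so their normals are orthogonal. Hence $c'$ is a product of simplices $c'_j$ of dimensions $r_j$. Assume that $r_j\geq2$. Let $e_i$ be the outer unit normals of $c_j'$ and $e_i^0$ those of the model chamber of $\Delta_j$. The bound on the angles means that $e_i\cdot e_l\geq e_i^0\cdot e_l^0$. There are $x_i>0$ with $\sum x_ie_i=0$, and
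$$0=\sum_{i,l}x_ix_l\ e_i\cdot e_l\geq\sum_{i,l}x_ix_l\ e_i^0\cdot e_l^0\geq0.$$
So all angles agree and $c_j'$ is homothetic to the model chamber.

Two adjacent chambers share a panel. Their $j$-th factors therefore have the same size, unless $r_j=1$ and the chambers differ in the $j$-th factor. The lemma follows.
\end{proof}

It remains to determine the edge lengths in the trees. For a free uniform lattice on a single tree this is the uniqueness part of \cite{Lim08}. As $\Gamma$ need not act discretely on a factor, we include an argument.

\begin{Lem}\label{lemtree}
Let $\Delta_j$ be a tree such that $\Delta_j'$ has entropy $1$. Then the edge lengths $\ell$ of $\Delta_j'$ agree with the edge lengths $\ell_0$ of $g_0$.
\end{Lem}
\begin{proof}
The stabilizer in $\Gamma$ of an edge $e$ or of a vertex $v$ acts properly and cocompactly on the product of the other factors of $H\times\Delta'$. Denote its covolume by $w(e)$ or $w(v)$. Then $\vol(g)=\sum w(e)\ell(e)$, where the sum runs over the $\Gamma$-orbits of edges. Replacing $\ell$ by $\ell_0$ gives another metric on $X$ with the same entropy. Since $g$ is a minimizer, $f:=\ell_0-\ell$ satisfies
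\begin{equation}\label{eqf}
\sum w(e)f(e)\geq0.
\end{equation}

Consider the Markov chain on the $\Gamma$-orbits of oriented edges which continues an edge at random without backtracking. Let $\Pi$ be its transition matrix. We have $w(e)=[\Gamma_v:\Gamma_e]\,w(v)$ for $v\in e$. So $w$ amounts to giving the mass $w(v)$ to each edge which enters $v$, and after one step each edge which leaves $v$ has this mass. Hence $w$ is a positive stationary measure, and the chain is a disjoint union of irreducible classes.

The matrix $\Pi(e,e')\exp f(e')$ is diagonally conjugate to the matrix which counts the continuations of $e$ with weight $\exp(-\ell(e'))$. As $\Delta'_j$ has entropy $1$, its spectral radius $\varrho$ on each class is at most $1$. Let $\exp\psi$ be a positive eigenvector on the class. By Jensen's inequality,
$$\log\varrho+\psi(e)\geq\sum_{e'}\Pi(e,e')\big(f(e')+\psi(e')\big).$$
Multiply by $w(e)$ and sum over all classes. By stationarity and \eqref{eqf}, we have $\varrho=1$ and equality everywhere. So $\psi(e)=f(e')+\psi(e')$ whenever $e'$ continues $e$.

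Two edges which enter the same vertex have a common continuation, because all valences are at least $3$. So $\psi(e)$ only depends on the endpoint of $e$. Then $f$ changes sign when an edge is reversed. But $f$ does not depend on the orientation, so $f=0$.
\end{proof}

\begin{Thm}\label{thmrigid}
Assume that $H$ has no factor $\Hy^2$, or that $H=\Hy^2$. If equality holds for $g$ in Theorem \ref{thmineq}, then $(X,g)$ is isometric to $(X,cg_0)$ for some $c>0$.
\end{Thm}
\begin{proof}
We keep the normalization $h(g)^2=n$. By Lemmas \ref{lemsplit} and \ref{lemangles}, $(X,g)$ is isometric to $(H,g_0)\times\prod\Delta_j'$. Let $h_j$ be the entropy of $\Delta_j'$. Multiplying the lengths in $\Delta_j'$ by $\tau>0$ gives another metric on $X$, for which $h^n\vol$ equals
$$\big(n-h_j^2+h_j^2\tau^{-2}\big)^{n/2}\,\tau^{r_j}\vol(g).$$
By Theorem \ref{thmineq} this is minimal at $\tau=1$, so $h_j^2=r_j$. If $r_j\geq2$, the scaling factor in Lemma \ref{lemangles} is therefore $1$. If $r_j=1$, Lemma \ref{lemtree} applies.
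\end{proof}

\begin{Rmk}
In general the isometry cannot be chosen to commute with $\Gamma$. On the product of a closed surface with a graph, every hyperbolic structure on the surface gives a minimizer.
\end{Rmk}

\begin{thebibliography}{BCG95}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown.
\newblock {\em Buildings: Theory and Applications}.
\newblock Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BC02]{BC02}
J.~Boland and C.~Connell.
\newblock Minimal entropy rigidity for foliations of compact spaces.
\newblock {\em Israel J. Math.}, 128:221--246, 2002.

\bibitem[BCG95]{BCG95}
G.~Besson, G.~Courtois, and S.~Gallot.
\newblock Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative.
\newblock {\em Geom. Funct. Anal.}, 5:731--799, 1995.

\bibitem[BI95]{BI95}
D.~Burago and S.~Ivanov.
\newblock On asymptotic volume of tori.
\newblock {\em Geom. Funct. Anal.}, 5:800--808, 1995.

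\bibitem[CF03a]{CF03a}
C.~Connell and B.~Farb.
\newblock Minimal entropy rigidity for lattices in products of rank one symmetric spaces.
\newblock {\em Comm. Anal. Geom.}, 11:1001--1026, 2003.

\bibitem[CF03b]{CF03b}
C.~Connell and B.~Farb.
\newblock Some recent applications of the barycenter method in geometry.
\newblock In {\em Topology and Geometry of Manifolds}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003.

\bibitem[Kat82]{Kat82}
A.~Katok.
\newblock Entropy and closed geodesics.
\newblock {\em Ergodic Theory Dynam. Systems}, 2:339--365, 1982.

\bibitem[KL97]{KL97}
B.~Kleiner and B.~Leeb.
\newblock Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 86:115--197, 1997.

\bibitem[KMS19]{KMS19}
R.~Kupferman, C.~Maor, and A.~Shachar.
\newblock Reshetnyak rigidity for Riemannian manifolds.
\newblock {\em Arch. Ration. Mech. Anal.}, 231:367--408, 2019.

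\bibitem[KN07]{KN07}
I.~Kapovich and T.~Nagnibeda.
\newblock The Patterson--Sullivan embedding and minimal volume entropy for outer space.
\newblock {\em Geom. Funct. Anal.}, 17:1201--1236, 2007.

\bibitem[Leu06]{Leu06}
E.~Leuzinger.
\newblock Entropy of the geodesic flow for metric spaces and Bruhat--Tits buildings.
\newblock {\em Adv. Geom.}, 6:475--491, 2006.

\bibitem[Lim08]{Lim08}
S.~Lim.
\newblock Minimal volume entropy for graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 360:5089--5100, 2008.

\bibitem[LL10]{LL10}
F.~Ledrappier and S.~Lim.
\newblock Volume entropy of hyperbolic buildings.
\newblock {\em J. Mod. Dyn.}, 4:139--165, 2010.

\bibitem[Mar91]{Mar91}
G.~A. Margulis.
\newblock {\em Discrete Subgroups of Semisimple Lie Groups}.
\newblock Springer, 1991.

\bibitem[Mer16]{Mer16}
L.~Merlin.
\newblock Minimal entropy for uniform lattices in product of hyperbolic planes.
\newblock {\em Comment. Math. Helv.}, 91:107--129, 2016.

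\bibitem[Rua22]{Rua22}
Y.~Ruan.
\newblock The Cayley hyperbolic space and volume entropy rigidity.
\newblock arXiv:2203.14418, 2022.

\end{thebibliography}
\end{document}
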